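# The conditioning of reductions to condensed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether every complex $n\times n$ matrix can be reduced to tridiagonal form by a similarity whose condition number is bounded in terms of $n$ alone. We prove that this is possible only for $n\le4$. More generally, a condensed form that can be reached stably has at least $n(n+1)/2$ parameters, so the Schur form is optimal. We also determine the price of a sparser form. If a backward error $\delta$ is allowed, the best form with $\omega\ge 3n$ parameters has worst-case condition number $\delta^{-1+\Theta(\omega/n^2)}$ as $\delta\to0$, and bandwidth $b\ge3$ costs $\delta^{-1+\Theta(b/n)}$. For large $n$, tridiagonalization is almost as ill-conditioned as diagonalization. The upper bounds are obtained by selecting the poles of a rational Krylov basis. The lower bounds use graded Hessenberg matrices whose starting block remains visible after any well-conditioned similarity.

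## 1. Introduction.

The subject of this paper is the reduction of a general matrix $A\in\mathbb C^{n\times n}$ to a condensed form by similarity. A *condensed form* is a set $\mathcal T\subseteq\mathbb C^{n\times n}$, and its number of parameters $\dim\mathcal T$ is the complex dimension of its Zariski closure. For a zero pattern this is the number of free entries. We measure the difficulty of reaching $\mathcal T$ with backward error $\delta$ by

$$
\kappa_{\mathcal T}(\delta)=\sup_{\|A\|\le1}\ \inf\bigl\{\kappa(S):\ S^{-1}(A+E)S\in\mathcal T,\ \|E\|\le\delta\bigr\},
\tag{1.1}
$$

where $\kappa(S)=\|S\|\,\|S^{-1}\|$. We call $\mathcal T$ *stable* if $\kappa_{\mathcal T}(\delta)$ stays bounded as $\delta\to0$. The Hessenberg and Schur forms are stable, since unitary similarities reach them.

A stable reduction to tridiagonal form has been sought since the early days of the QR algorithm. Wilkinson [19, Chapter 6] discussed the instability of the elimination that leads from Hessenberg to tridiagonal form. Parlett [15] linked its breakdowns to minimal realizations, Geist [8] proposed recovery strategies, and Howell & Diaa [11] accepted a wider band in return for smaller multipliers; see also the survey by Bai [2]. Van Buggenhout, Van Barel & Vandebril [18] worked with a pair of tridiagonal matrices, which leaves room for poles. We know of no worst-case bound on $\kappa(S)$ for these forms, and of no proof that such a bound cannot exist.

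Two special cases are understood. Unitary tridiagonalization is always possible for $n\le4$, by Longstaff [13] and Pati [16], and a parameter count excludes it for $n\ge5$ [13, 7]. That count fails as soon as $\kappa(S)\le2$ is allowed, because such matrices $S$ fill a set with nonempty interior.

For the diagonal form $\mathcal D$, Banks, Kulkarni, Mukherjee & Srivastava [3] proved a conjecture of Davies [6] by showing that

$$
\kappa_{\mathcal D}(\delta)\le4n^{3/2}(1+1/\delta),\qquad 0<\delta<1.
\tag{1.2}
$$

Colbrook [5] recently constructed a regularizing perturbation deterministically, with a larger power of $n/\delta$. A Jordan block shows that the power of $1/\delta$ in (1.2) cannot be lowered below $1-1/n$. It gives no information on band forms, as it is bidiagonal itself.

We settle the question for all condensed forms. There are three results.

1. No form with fewer than $n(n+1)/2$ parameters is stable. In particular, the tridiagonal form is stable if and only if $n\le4$.
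2. Every form with $\omega$ parameters satisfies $\kappa_{\mathcal T}(\delta)\ge c\,\delta^{-1+4\omega/n^2+6/n}$.
3. Arrowhead matrices with $N$ dense rows and columns, and matrices of bandwidth $4N-1$, can be reached with $\kappa(S)\le C\delta^{-1+N/n}$.

Our upper bounds borrow the idea of free poles from the rational QZ method of Camps, Meerbergen & Vandebril [4]. They show that a pair can be reduced to Hessenberg, Hessenberg form with any prescribed poles, and that this form describes nested rational Krylov subspaces fixed by the poles and a starting vector. They use the free poles to accelerate convergence. We use free poles to control conditioning. For the lower bounds we use a dimension count, and the classical link between Hessenberg structure and polynomial Krylov subspaces to store a starting block in a matrix.

Several tools come from elsewhere. Choosing basis vectors from the kernels of a rectangular pencil is standard in robust pole assignment [12], and Mehrmann & Xu [14] chose poles to improve its conditioning. Maximal volume arguments are taken from [9]. Averaging over a Gaussian perturbation and integrating over the plane follows [3]. Our graded matrices are a numerical counterpart of the lattices that link affine Springer fibers to Hessenberg varieties [10], and of the wildness of similarity over local rings, see [1]. Section 5 ends with the initial form argument familiar from tropical geometry.

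Section 2 turns a pole tuple into a condensed form and shows how to select the poles. Section 3 proves the upper bounds. Section 4 introduces the graded matrices and proves the quantitative lower bound, and Section 5 establishes the optimality of the Schur form. Section 6 applies the results to tridiagonal and band forms, and Section 7 concludes.

Vectors are written in boldface. The spectral norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\sigma_j$ is the $j$th largest singular value. The column space and pseudoinverse of $X$ are $\mathcal R(X)$ and $X^\dagger$. The rows of $X$ indexed by $I$ form $X_I$, and $X(I,J)$ is the submatrix with rows $I$ and columns $J$. Area measure on $\mathbb C$ is $d^2\xi$. Throughout, $0<\delta\le1$, and $c,C$ are positive constants depending only on $n$ and the form.

## 2. Hessenberg pairs and arrowhead matrices.

This section shows that a choice of poles defines a sparse form, and that the poles can be chosen to make the similarity well conditioned. We fix $M\in\mathbb C^{n\times n}$ with $\|M\|\le2$, an integer $1\le N\le n-1$, and $m=n-N$. Let $[V,W]$ be unitary, where the *starting block* $V$ has $N$ columns.

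### 2.1. From poles to a condensed form.

The poles of a pair of Hessenberg matrices are the ratios of their subdiagonal entries [4]. None of them lies in the first row. We therefore discard the rows that belong to the starting block and study the $m\times n$ pencil

$$
P(\xi)=W^*(\xi I-M).
$$

A vector $\mathbf x$ lies in $\ker P(\xi)$ exactly when $(\xi I-M)\mathbf x\in\mathcal R(V)$. Away from the spectrum, these are the rational Krylov vectors $(\xi I-M)^{-1}V\mathbf g$ with pole $\xi$.

**Definition 2.1** (Arrowhead form). The set $\mathcal A_N$ consists of the $n\times n$ matrices whose trailing $m\times m$ block is diagonal. It has at most $(2N+1)n$ parameters.

**Lemma 2.2.** *Let $\mathbf x_i\in\ker P(\xi_i)$ for $i=1,\dots,m$, and put $X=[\mathbf x_1,\dots,\mathbf x_m]$. Assume that $Y=W^*X$ is nonsingular.*

I. *The matrix $S=[V,X]$ is nonsingular, and $S^{-1}MS\in\mathcal A_N$ has trailing block $\Xi=\operatorname{diag}(\xi_1,\dots,\xi_m)$.*

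II. *If $N=1$, there are unitary $Q,Z$ with $Q\mathbf e_1=V$ such that $Q^*(M,I)Z$ is a Hessenberg pair with poles $\xi_1,\dots,\xi_m$.*

*Proof.* We have

$$
[V,W]^*S=\begin{bmatrix}I&V^*X\\0&Y\end{bmatrix},
\tag{2.1}
$$

so $S$ is nonsingular. Statement I follows from $M\mathbf x_i\in\xi_i\mathbf x_i+\mathcal R(V)$.

For II, take QR factorizations $[X,V]=ZR$ and $Y=Q'R'$, and set $Q=[V,WQ']$. Since $P(\xi)X=Y(\xi I-\Xi)$, the last $m$ rows of $Q^*(\xi I-M)Z$ have the form $R'[\xi I-\Xi,\ *\,]R^{-1}$. This matrix is upper trapezoidal, and its $i$th diagonal entry is a nonzero multiple of $\xi-\xi_i$. ∎

The arrowhead matrix is thus a Hessenberg pair from which two triangular factors have been divided out. Unitary equivalences accept any poles, but the conditioning of these factors depends on them.

### 2.2. Selecting the poles.

Assume that $P(\xi)$ has full row rank for every $\xi\in\mathbb C$. Let $G(\xi)=P(\xi)P(\xi)^*$, and let $\Pi(\xi)=I-P^*G^{-1}P$ be the orthogonal projector onto $\ker P(\xi)$.

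**Theorem 2.3** (Pole selection). *Let $J=\frac1\pi\int_{|\xi|\le3}\|G(\xi)^{-1}\|\,d^2\xi$. The poles and vectors in Lemma 2.2 can be chosen so that*

$$
\kappa(S)\le n^{3/2}\bigl(9+2\sqrt{nJ}\bigr).
$$

The proof rests on the fact that the kernels, taken over all poles, resolve the identity.

**Lemma 2.4.** *The following statements hold.*

I. $\displaystyle\frac1\pi\int_{|\xi|>3}\|\Pi WG^{-1}\|\,d^2\xi\le4$.

II. $\displaystyle\frac1\pi\int_{\mathbb C}W^*\Pi WG^{-1}\,d^2\xi=I_m$.

III. *Every unit vector $\mathbf y\in\mathbb C^m$ satisfies $\sup_\xi\|\Pi(\xi)W\mathbf y\|\ge(4+\sqrt{mJ})^{-1}$.*

*Proof.* From $\Pi P^*=0$ we get $\bar\xi\,\Pi W=\Pi M^*W$, so $\|\Pi W\|\le2/|\xi|$. For $|\xi|>3$ we also have $\|G^{-1}\|\le(|\xi|-2)^{-2}$. The integral in I is therefore at most $\int_3^\infty4(\rho-2)^{-2}\,d\rho=4$.

Write $\bar\partial=\partial/\partial\bar\xi$. As $\bar\partial P=0$ and $\bar\partial P^*=W$, we find

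$$
\bar\partial(P^*G^{-1})=WG^{-1}-P^*G^{-1}PWG^{-1}=\Pi WG^{-1}.
$$

The function $F=W^*P^*G^{-1}$ is smooth on $\mathbb C$ and equals $\xi^{-1}I+O(|\xi|^{-2})$ at infinity. The Cauchy–Green formula gives

$$
\int_{|\xi|\le\rho}\bar\partial F\,d^2\xi=\frac1{2i}\oint_{|\xi|=\rho}F\,d\xi\longrightarrow\pi I\qquad(\rho\to\infty).
$$

This is II, and the integral converges absolutely by I.

The trace of II reads $\frac1\pi\int\|\Pi WG^{-1/2}\|_F^2\,d^2\xi=m$. By the Cauchy–Schwarz inequality,

$$
\frac1\pi\int_{|\xi|\le3}\|\Pi WG^{-1}\|\,d^2\xi\le\sqrt{mJ}.
$$

Multiplying II by $\mathbf y^*$ and using $\Pi^2=\Pi$, we obtain

$$
1\le\frac1\pi\int\|\Pi W\mathbf y\|\,\|\Pi WG^{-1}\|\,d^2\xi\le(4+\sqrt{mJ})\sup_\xi\|\Pi W\mathbf y\|.\qquad∎
$$

*Proof of Theorem 2.3.* Let

$$
\mathcal C=\{W^*\mathbf x:\ \xi\in\mathbb C,\ \mathbf x\in\ker P(\xi),\ \|\mathbf x\|\le1\}.
$$

This set is bounded, and it spans $\mathbb C^m$ by statement III. Choose the columns $W^*\mathbf x_i$ of $Y$ in $\mathcal C$ so that $|\det Y|$ is at least half its supremum. By Cramer's rule, every element of $\mathcal C$ is a combination of these columns with coefficients of modulus at most $2$. For a unit vector $\mathbf y$ it follows that

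$$
(4+\sqrt{mJ})^{-1}\le\sup_{\mathbf c\in\mathcal C}|\mathbf y^*\mathbf c|\le2\sqrt m\,\|\mathbf y^*Y\|.
$$

Hence $\|Y^{-1}\|\le2\sqrt m\,(4+\sqrt{mJ})$. Since $\|X\|\le\sqrt m$, we have $\|S\|\le\sqrt n$, and (2.1) gives

$$
\|S^{-1}\|\le1+\sqrt{m+1}\,\|Y^{-1}\|\le n(9+2\sqrt{nJ}).\qquad∎
$$

## 3. Reduction to arrowhead and band form.

Let $\mathcal B_b$ denote the matrices of bandwidth $b$, whose entries vanish for $|i-j|>b$. The goal of this section is the following theorem.

**Theorem 3.1** (Upper bounds). *For $1\le N\le n-1$:*

I. $\kappa_{\mathcal A_N}(\delta)\le209\,n^{11/2}\,\delta^{-1+N/n}$.

II. $\kappa_{\mathcal B_{4N-1}}(\delta)\le C\,\delta^{-1+N/n}$.

We first find a starting block for which $J$ is small, and then pass from an arrowhead to a band.

### 3.1. Choosing the starting block.

We use Pólya's inequality [17, Theorems 5.2.5 and 5.3.5]: if $p$ is monic of degree $n$, the set $\{|p(\xi)|\le\rho^n\}$ has area at most $\pi\rho^2$.

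**Lemma 3.2.** *Let $\|A\|\le1$, $\theta=N/n$, and $\varepsilon=\delta/(5n^{3/2})$. There are $E$ with $\|E\|\le\delta$ and a starting block $V$ such that, for $M=A+E$, the pencil $P(\xi)$ has full row rank everywhere and $J\le400\,n^4\varepsilon^{2\theta-2}$.*

*Proof.* Let $\Omega_1,\Omega_2$ be independent $m\times n$ matrices with independent standard complex Gaussian entries. Put $E=-\varepsilon\,\Omega_1^\dagger\Omega_2$, and let $W$ be an orthonormal basis of $\mathcal R(\Omega_1^*)$. Then

$$
\widetilde P(\xi):=\Omega_1(\xi I-M)=\Omega_1(\xi I-A)+\varepsilon\Omega_2=(\Omega_1W)P(\xi),
$$

and so $\|G^{-1}\|\le\|\Omega_1\|^2\|\widetilde P^\dagger\|_F^2$.

The rank deficient $m\times n$ matrices have codimension $N+1\ge2$. For fixed $\Omega_1$, the matrices $\Omega_2$ for which $\widetilde P(\xi)$ loses rank at some $\xi$ therefore lie in a set of codimension at least one. Almost surely, the rank is full everywhere.

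Fix $\xi$, and let $s(\xi)$ be the $N$th smallest singular value of $\xi I-A$. The rows of $\widetilde P(\xi)$ are independent Gaussian vectors with covariance

$$
\Sigma=(\xi I-A)^*(\xi I-A)+\varepsilon^2I.
$$

Recall that $\|\widetilde P^\dagger\|_F^2=\sum_i\Delta_i^{-2}$, where $\Delta_i$ is the distance from row $i$ to the span of the other rows. Given those rows, $\Delta_i$ is the norm of a Gaussian vector whose covariance is a compression of $\Sigma$ of order $N+1$. By interlacing, the two largest eigenvalues of this compression are at least $s^2+\varepsilon^2$. Two independent standard complex Gaussians satisfy $\mathbb E(|g_1|^2+|g_2|^2)^{-1}=1$, and hence

$$
\mathbb E\|\widetilde P(\xi)^\dagger\|_F^2\le\frac n{s(\xi)^2+\varepsilon^2}.
\tag{3.1}
$$

The same argument with $\Sigma=I$ gives $\mathbb E\|\Omega_1^\dagger\|_F^2\le n$.

For $|\xi|\le3$ we have $|\det(\xi I-A)|\le4^{n-N}s(\xi)^N$. By Pólya's inequality, the part of this disc on which $s^2\le y$ has area at most $16\pi y^\theta$. Thus

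$$
\frac1\pi\int_{|\xi|\le3}\frac{d^2\xi}{s^2+\varepsilon^2}
\le16\int_0^\infty\frac{y^\theta\,dy}{(y+\varepsilon^2)^2}
\le\frac{16\,\varepsilon^{2\theta-2}}{1-\theta}\le16n\,\varepsilon^{2\theta-2}.
\tag{3.2}
$$

By (3.1), (3.2), and Markov's inequality, the following four bounds hold together with probability at least $1/5$:

$$
\|\Omega_1^\dagger\|^2\le5n,\quad\|\Omega_1\|^2\le5n^2,\quad\|\Omega_2\|^2\le5n^2,\quad
\frac1\pi\int_{|\xi|\le3}\|\widetilde P^\dagger\|_F^2\,d^2\xi\le80n^2\varepsilon^{2\theta-2}.
$$

They imply $\|E\|\le5n^{3/2}\varepsilon=\delta$ and the bound on $J$. ∎

### 3.2. From an arrowhead to a band.

We apply the two-sided block Lanczos process to the diagonal block. Near breakdowns are avoided by multiplying part of the starting block by a suitable unitary diagonal matrix.

**Lemma 3.3.** *Every matrix in a dense subset of $\mathcal A_N$ is similar to a matrix in $\mathcal B_{4N-1}$ through a similarity with condition number at most $C$.*

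*Proof.* Write the matrix as

$$
\begin{bmatrix}T_0&L^T\\U&D\end{bmatrix},\qquad U,L\in\mathbb C^{m\times N},\quad D\text{ diagonal}.
$$

Let $k=\lfloor m/(2N)\rfloor$. If $k=0$, then $n<3N$ and there is nothing to prove.

For $1\le j\le k$ and $|I|=Nj$, let $a_I$ and $b_I$ be the minors on rows $I$ of $[U,DU,\dots,D^{j-1}U]$ and $[L,DL,\dots,D^{j-1}L]$. Each minor is a nonzero polynomial in the data. Indeed, if $D$ has distinct entries and the columns of $U$ indicate $N$ disjoint $j$-element subsets of $I$, then $a_I$ is, up to sign, a product of Vandermonde determinants. We restrict to the dense set on which all these minors are nonzero.

Let $\Phi=\operatorname{diag}(\phi_1,\dots,\phi_m)$ with $|\phi_i|=1$. Put

$$
R=[U,\Phi^{-1}L],\qquad R_j=[R,DR,\dots,D^{j-1}R],\qquad g_j(\phi)=\det(R_j^T\Phi R_j).
$$

Write $\phi^K=\prod_{i\in K}\phi_i$. By Laplace expansion, the minor of $R_j$ on rows $K$ is $\sum\pm(\phi^{I})^{-1}a_{K\setminus I}\,b_I$, summed over the subsets $I\subset K$ with $|I|=Nj$. Let $\beta_j>0$ be the maximum of $|a_{I'}b_I|^2$ over disjoint $I',I$ of size $Nj$. The Cauchy–Binet formula gives

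$$
g_j=\sum_K\phi^K\det\bigl((R_j)_K\bigr)^2,\qquad |g_j|\le\det(R_j^*R_j)\le8^m\beta_j.
\tag{3.3}
$$

After expanding the squares, each term of $g_j$ carries a monomial $\phi^K/(\phi^{I_1}\phi^{I_2})$. It has $Nj$ negative exponents only if $I_1=I_2$. For disjoint $I',I$, the coefficient of $\phi^{I'}/\phi^I$ is therefore exactly $(a_{I'}b_I)^2$.

Consequently $g_j/\beta_j$ is a Laurent polynomial with exponents in $\{-1,0,1\}$, and its maximum modulus on the torus lies between $1$ and $8^m$. Such polynomials form a compact set that excludes zero. The maximum modulus of a product of $k$ of them is thus bounded below by a positive constant. We can choose $\phi$ with $|g_j|\ge c\beta_j$ for all $j$, and (3.3) gives

$$
\det(R_j^*R_j)\le C|g_j|,\qquad j=1,\dots,k.
\tag{3.4}
$$

In the rest of the proof, $\perp$ refers to the bilinear form $\mathbf x^T\Phi\mathbf y$. Let $\mathcal K_j=\mathcal R(R_j)$, with $\mathcal K_j=\{0\}$ for $j\le0$ and $\mathcal K_j=\mathbb C^m$ for $j>k$. For $1\le j\le k$, let $Q_j$ be a basis of $\mathcal K_j$ with $Q_j^*Q_j=I$. The projector onto $\mathcal K_j$ along $\mathcal K_j^\perp$ is

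$$
\Pi_j=Q_j(Q_j^T\Phi Q_j)^{-1}Q_j^T\Phi.
$$

The matrix $Q_j^T\Phi Q_j$ is a contraction, and its determinant has modulus at least $1/C$ by (3.4). Hence $\|\Pi_j\|\le C$.

The spaces $\mathcal S_j=\mathcal K_j\cap\mathcal K_{j-1}^\perp$, $j=1,\dots,k+1$, have dimension at most $2N$. They decompose $\mathbb C^m$ with bounded projectors $\Pi_j-\Pi_{j-1}$, where $\Pi_0=0$ and $\Pi_{k+1}=I$. Taking an orthonormal basis of each space gives a basis of $\mathbb C^m$ with bounded condition number.

Since $D$ is self-adjoint for the bilinear form, $D\mathcal S_j\subseteq\mathcal K_{j+1}\cap\mathcal K_{j-2}^\perp$, so $D$ is block tridiagonal in this basis. Moreover $\mathcal R(U)\subseteq\mathcal S_1$, and $L^T=(\Phi^{-1}L)^T\Phi$ vanishes on $\mathcal K_1^\perp$. The whole matrix is therefore block tridiagonal with blocks of order at most $2N$. ∎

### 3.3. Proof of the upper bounds.

*Proof of Theorem 3.1.* Lemma 3.2 gives $\|A+E\|\le2$ and $\sqrt{nJ}\le100\,n^4\delta^{-1+N/n}$. Statement I now follows from Theorem 2.3.

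For II, apply I with $\delta/2$. Move the resulting arrowhead matrix into the dense set of Lemma 3.3, by so little that $E$ changes by at most $\delta/2$. Then apply that lemma. ∎

## 4. Graded Hessenberg matrices.

We now show that no condensed form does essentially better than those of Section 3.

**Theorem 4.1** (Lower bound). *Let $\dim\mathcal T\le\omega$, and let $N,\ell$ be positive integers with $N(n-\ell N)>\omega+n$. Then*

$$
\kappa_{\mathcal T}(\delta)\ge c\,\delta^{-\ell/(\ell+1)}.
$$

We first describe the test matrices and the eigenvector matrices that they force. The proof follows in Section 4.2.

### 4.1. Grading and eigenvectors.

We may assume that $\mathcal T$ is Zariski closed. Let $\mathcal Y$ be the set of pairs $(Y,\boldsymbol\lambda)$ such that $Y$ is nonsingular, $\boldsymbol\lambda\in\mathbb C^n$ has distinct entries, and $Y\operatorname{diag}(\boldsymbol\lambda)Y^{-1}\in\mathcal T$. A matrix with simple eigenvalues determines such a pair up to ordering and column scaling. Hence

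$$
\dim\mathcal Y\le\dim\mathcal T+n.
\tag{4.1}
$$

We use the standard facts that a regular map does not increase the dimension of a constructible set, and that Zariski closure preserves it.

Let $H=X\operatorname{diag}(\boldsymbol\mu)X^{-1}$ have simple eigenvalues. Given weights $w_1\ge\dots\ge w_n\ge0$ and $0<t\le1$, define

$$
\Lambda_t=\operatorname{diag}(t^{w_1},\dots,t^{w_n}),\qquad A_t=t\,\Lambda_tH\Lambda_t^{-1}.
$$

**Lemma 4.2.** *The matrices $A_t$ have the following properties.*

I. *If $h_{ij}=0$ whenever $w_j>w_i+1$, then $\|A_t\|\le\|H\|_F$.*

II. *Suppose that, along a sequence $t\to0$, we have $\|E_t\|=o(t^{1+w_1-w_n})$ and $S_t^{-1}(A_t+E_t)S_t\in\mathcal T$. Then there are $X_t\to X$ and $\boldsymbol\mu_t\to\boldsymbol\mu$ such that, for small $t$ in the sequence,*

$$
(Y_t,\ t\boldsymbol\mu_t)\in\mathcal Y,\qquad Y_t=S_t^{-1}\Lambda_tX_t.
$$

*Proof.* The entries of $A_t$ are $t^{1+w_i-w_j}h_{ij}$, which proves I. For II, write

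$$
A_t+E_t=t\Lambda_t(H+F_t)\Lambda_t^{-1},\qquad F_t=t^{-1}\Lambda_t^{-1}E_t\Lambda_t.
$$

The hypothesis gives $F_t\to0$. As the eigenvalues of $H$ are simple, $H+F_t=X_t\operatorname{diag}(\boldsymbol\mu_t)X_t^{-1}$ with $X_t\to X$ and $\boldsymbol\mu_t\to\boldsymbol\mu$. ∎

The condition in I is a block Hessenberg structure. It allows a deep grading while the norm of $A_t$ stays bounded.

### 4.2. Proof of the lower bound.

*Proof of Theorem 4.1.* Put $r=n-\ell N$. Consider the spaces $\ker Y_I$ with $(Y,\boldsymbol\lambda)\in\mathcal Y$ and $|I|=r$. Let $\Gamma$ be their Zariski closure in the Grassmannian of $(n-r)$-dimensional subspaces. By (4.1), $\dim\Gamma\le\omega+n$. The matrices $V\in\mathbb C^{n\times N}$ whose columns lie in some member of $\Gamma$ form a set of dimension at most

$$
\omega+n+N(n-r)<Nn.
$$

Fix a diagonal matrix $D$ with distinct entries. The block Krylov matrix $[V,DV,\dots,D^{\ell-1}V]$ has full column rank for generic $V$, by the Vandermonde example in Lemma 3.3. We can therefore choose $V$ such that this matrix has full column rank and

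$$
\mathcal R(V)\text{ is contained in no member of }\Gamma.
\tag{4.2}
$$

Append $r$ columns to obtain a nonsingular matrix $Z$. Let $H=\epsilon Z^{-1}DZ$, with $\epsilon>0$ so small that $\|H\|_F\le1$, and take $X=Z^{-1}$. Give the $\ell$ Krylov blocks the weights $\ell,\ell-1,\dots,1$, and the last $r$ columns weight $0$. The matrix $D$ maps each of the first $\ell-1$ blocks to the next one. Lemma 4.2.I thus gives $\|A_t\|\le1$.

We claim that, for some $c_0>0$, the conditions

$$
t\le c_0,\qquad\|E\|\le c_0t^{\ell+1},\qquad S^{-1}(A_t+E)S\in\mathcal T
$$

imply $\kappa(S)\ge c_0t^{-\ell}$. Setting $\delta=c_0t^{\ell+1}$ then proves the theorem for small $\delta$. The other values of $\delta$ are covered by decreasing $c$, because $\kappa_{\mathcal T}\ge1$.

If the claim fails, there is a sequence $t\to0$ as in Lemma 4.2.II with $t^\ell\kappa(S_t)\to0$. Normalize $\|S_t\|=1$. Let $V_t$ consist of the first $N$ columns of $X_t^{-1}$, and $U_t$ of its last $r$ columns. Then $V_t\to V$, the matrices $U_t$ are bounded, and

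$$
\|Y_tV_t\|\le t^\ell\kappa(S_t)\to0.
\tag{4.3}
$$

The matrix $K_t=Y_tU_t$ consists of the last $r$ columns of $S_t^{-1}$, so its singular values are at least $1$. Choose $r$ rows $I$ that maximize $|\det(K_t)_I|$. By Cramer's rule, the entries of $K_t((K_t)_I)^{-1}$ have modulus at most $1$. Hence $\|((K_t)_I)^{-1}\|\le n$, and

$$
\sigma_r\bigl((Y_t)_I\bigr)\ge\frac1{n\|U_t\|}\ge c.
$$

Together with (4.3), this shows that the distance from each column of $V_t$ to $\ker(Y_t)_I$ tends to zero. These kernels belong to the compact set $\Gamma$. A subsequence converges to a member of $\Gamma$ that contains $\mathcal R(V)$, contradicting (4.2). ∎

**Corollary 4.3.** *Let $\dim\mathcal T\le\omega$ and $N=\lfloor2\omega/n\rfloor+3$. Then*

$$
\kappa_{\mathcal T}(\delta)\ge c\,\delta^{-1+2N/n}\ge c\,\delta^{-1+4\omega/n^2+6/n}.
$$

*Proof.* If $2N>n$, the bound follows from $\kappa_{\mathcal T}\ge1$. Otherwise take $\ell=\lfloor n/(2N)\rfloor$. Then $N(n-\ell N)\ge Nn/2>\omega+n$ and $1/(\ell+1)<2N/n$. ∎

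## 5. Optimality of the Schur form.

Theorem 4.1 uses a single subspace. A grading with $n$ different weights keeps a complete flag visible, along with the eigenvalues and the weights themselves. This gives the exact threshold for stability.

**Theorem 5.1.** *If $\dim\mathcal T<n(n+1)/2$, there is $\alpha>0$ such that $\kappa_{\mathcal T}(\delta)\ge\delta^{-\alpha}$ for all sufficiently small $\delta$.*

*Proof.* We find a polynomial relation satisfied by all eigenvector matrices of $\mathcal T$, and then a graded matrix that violates it.

*The relation.* Let $(Y,\boldsymbol\lambda)\in\mathcal Y$, and let $I_1,\dots,I_n$ be row sets with $|I_j|=j$. Collect the minors

$$
\det Y\bigl(I_j,\{1,\dots,j-1,l\}\bigr),\qquad l=j,\dots,n,
$$

in a vector $\mathbf y_j\in\mathbb C^{n-j+1}$. The point $(\boldsymbol\lambda,\mathbf y_1,\dots,\mathbf y_n)$ has $n+n(n+1)/2$ coordinates, which exceeds $\dim\mathcal Y$ by (4.1). There are finitely many choices of row sets. Hence one nonzero polynomial $f$ vanishes at all these points.

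Write $f=\sum_df_d$, where $d=(d_0,\dots,d_n)$ and the nonzero component $f_d$ is homogeneous of degree $d_0$ in $\boldsymbol\lambda$ and of degree $d_j$ in $\mathbf y_j$.

*The matrix.* Choose weights $1>w_1>\dots>w_n>0$ such that $1,w_1,\dots,w_n$ are linearly independent over $\mathbb Q$. Let $J_j=\{n-j+1,\dots,n\}$ and $\eta_j=\sum_{i\in J_j}w_i$. The numbers

$$
\psi(d)=d_0+\sum_jd_j\eta_j
$$

are distinct for distinct $d$. Let $d^\circ$ minimize $\psi$ over the components of $f$. Choose $\gamma>0$ such that $\psi(d)\ge\psi(d^\circ)+\gamma$ for every other component, and such that consecutive weights differ by at least $\gamma$.

For a matrix $X$, let $\mathbf x_j$ be the vector $\mathbf y_j$ formed with $Y=X$ and $I_j=J_j$. If $X$ is an upper triangular matrix $(u_{il})$ with its rows reversed, the entries of $\mathbf x_j$ are $\pm u_{11}\cdots u_{j-1,j-1}u_{jl}$. So $(\mathbf x_1,\dots,\mathbf x_n)$ ranges over a dense set as $X$ ranges over the nonsingular matrices. We can thus choose a nonsingular $X$ and a vector $\boldsymbol\mu$ with distinct entries such that

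$$
f_{d^\circ}(\boldsymbol\mu,\mathbf x_1,\dots,\mathbf x_n)\ne0.
\tag{5.1}
$$

Let $H=X\operatorname{diag}(\boldsymbol\mu)X^{-1}$. Since $w_1-w_n<1$, we have $\|A_t\|\le1$ for small $t$.

*The contradiction.* Choose $\alpha>0$ with $2\alpha n\max(1,\deg f)<\gamma$. Suppose that the conclusion fails for this $\alpha$, and put $\delta=t^2$. We obtain a sequence as in Lemma 4.2.II with $\|S_t\|=1$ and $\kappa_t:=\|S_t^{-1}\|\le t^{-2\alpha}$.

The columns $J_j$ of $S_t^{-1}$ form a matrix whose singular values are at least $1$. By the Cauchy–Binet formula, some row set $I_j$ satisfies $|\det S_t^{-1}(I_j,J_j)|\ge2^{-n/2}$. Every minor of $S_t^{-1}$ has modulus at most $\kappa_t^n$. Therefore $c_j=t^{\eta_j}\det S_t^{-1}(I_j,J_j)$ satisfies

$$
2^{-n/2}t^{\eta_j}\le|c_j|\le\kappa_t^n\,t^{\eta_j}.
\tag{5.2}
$$

Expand the minors of $Y_t=S_t^{-1}\Lambda_tX_t$ on rows $I_j$ by Cauchy–Binet. Every $j$-element index set other than $J_j$ has total weight at least $\eta_j+\gamma$, and contributes $O(\kappa_t^nt^{\eta_j+\gamma})$. As $\kappa_t^nt^\gamma\to0$, we get $\mathbf y_j=c_j(\mathbf x_j+o(1))$. Substitution in $f$ gives

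$$
0=\sum_dt^{d_0}\prod_jc_j^{d_j}\,\bigl(f_d(\boldsymbol\mu,\mathbf x_1,\dots,\mathbf x_n)+o(1)\bigr).
$$

By (5.1) and (5.2), the term $d^\circ$ has modulus at least $c\,t^{\psi(d^\circ)}$. Every other term is

$$
O\bigl(\kappa_t^{\,n\deg f}\,t^{\psi(d^\circ)+\gamma}\bigr)=o\bigl(t^{\psi(d^\circ)}\bigr).
$$

The sum cannot vanish for small $t$. ∎

The upper triangular matrices have exactly $n(n+1)/2$ parameters and form a stable set, so the threshold is attained.

## 6. Tridiagonal and band forms.

We return to the forms discussed in the introduction.

**Corollary 6.1.** *The following statements hold.*

I. *The tridiagonal form is stable if and only if $n\le4$.*

II. *For $1\le b\le n-1$,*

$$
c\,\delta^{-1+8(b+1)/n}\le\kappa_{\mathcal B_b}(\delta)\le C\,\delta^{-1+\lfloor(b+1)/4\rfloor/n}.
$$

III. *The Hessenberg matrices with upper bandwidth $b$ do not form a stable set if $b\le n-1-\sqrt{2n}$.*

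IV. *Let $3n\le\omega\le n^2$. Every form with at most $\omega$ parameters has $\kappa_{\mathcal T}(\delta)\ge c\,\delta^{-1+6\omega/n^2}$, and some such form has $\kappa_{\mathcal T}(\delta)\le C\,\delta^{-1+\omega/(5n^2)}$.*

*Proof.* For $n\le4$, every complex matrix is unitarily similar to a tridiagonal one [13, 16]. For $n\ge5$ we have $3n-2<n(n+1)/2$, and Theorem 5.1 applies.

In II, the dimension is less than $(2b+1)n$, so Corollary 4.3 applies with $N\le4b+4$. The upper bound is Theorem 3.1.II for $b\ge3$, and (1.2) for $b\le2$.

The form in III has $n(n+1)/2+(n-1)-(n-b)(n-b-1)/2$ parameters. This is less than $n(n+1)/2$ under the stated condition.

The lower bound in IV is Corollary 4.3, since $6/n\le2\omega/n^2$. For the upper bound take $\mathcal A_N$ with $N=\lfloor(\omega-n)/(2n)\rfloor\ge1$. Then $(2N+1)n\le\omega<5Nn$. ∎

**Remark 6.2** (Tridiagonal pairs). Allowing poles above and below the diagonal does not restore stability. Suppose that

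$$
Q^{-1}(A+E,\ I+F)S=(T_1,T_2)
$$

is a pair of tridiagonal matrices, with $\|A\|\le1$ and $\|E\|,\|F\|\le\delta\le1/4$. Then $T_2^{-1}T_1=S^{-1}(A+E')S$, where $E'=(I+F)^{-1}(E-FA)$ has norm at most $4\delta$. Row scaling leaves $T_2^{-1}T_1$ unchanged, so these quotients form a set with at most $5n-4$ parameters. By Theorem 5.1, $\kappa(S)$ is unbounded in the worst case for $n\ge9$. Corollary 4.3 gives the lower bound $c\,\delta^{-1+24/n}$.

**Remark 6.3** (Attainable accuracy). Davies [6] measures the accuracy of a reduction at unit roundoff $u$ by $\inf(\|E\|+u\,\kappa(S))$. For diagonalization, (1.2) bounds this by $C\sqrt u$. For tridiagonalization with $n>16$, take $\delta=u^{1/(2-16/n)}$ in Corollary 6.1.II. The worst-case accuracy is then no better than $c\,u^{1/(2-16/n)}$. In this measure both reductions lose about half of the digits when $n$ is large.

## 7. Conclusion.

We proved that general matrices of order $n\ge5$ have no stable reduction to tridiagonal form, and that no stable condensed form has fewer parameters than the Schur form. For sparser forms, we determined the improvement over the diagonalization exponent up to a constant factor. Selecting the poles of a rational Krylov basis attains this improvement, and graded Hessenberg matrices show that no other form can do essentially better.

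The results concern the worst case for fixed $n$ as $\delta\to0$. The constants in the lower bounds and in the band reduction are not explicit. The pole selection is an existence proof, and we do not claim an efficient algorithm for it. The exact exponents remain to be determined.
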